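# Wrap the shortest tour: a short proof of a (4/3+ε)-approximation for tricolored non-crossing Euclidean TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baligács, Disser, Feldmann and Zych-Pawlewicz gave a $(5/3+\varepsilon)$-approximation for covering three planar point sets by three disjoint tours. We give a shorter, self-contained proof, which also improves the ratio to $4/3+\varepsilon$ within the same time bound. If one tour separates the other two, a single reconnection move does all the patching. Such a separation can be created by wrapping the shortest tour in a copy of another color.

## 1. Introduction

An instance of $k$-ETSP is a set $T\subset\mathbb R^2$ of $n$ *terminals*, partitioned into $k$ nonempty color classes. A *solution* consists of $k$ pairwise disjoint closed curves, one through each class. Let $\mathrm{OPT}$ be the infimum of the total lengths of solutions.

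**Previous results.** Arora [1] gave an approximation scheme for $k=1$, and Dross, Fleszar, Węgrzycki and Zych-Pawlewicz [5] gave one for $k=2$. For $k=3$, Baligács, Disser, Feldmann and Zych-Pawlewicz [2] obtained the ratio $5/3+\varepsilon$ in time $(n/\varepsilon)^{O(1/\varepsilon)}$. To our knowledge, this is the best known ratio and theirs is the only known proof. Bereg et al. [4] had earlier obtained the same ratio for three non-crossing Steiner trees. For general $k$, Bauer and Haunert [3] give the ratio $k+\varepsilon$.

**Theorem.** *For $0<\varepsilon\le 1$ and $k\le3$, a deterministic algorithm computes a solution to $k$-ETSP of length at most $(4/3+\varepsilon)\,\mathrm{OPT}$ in time $(n/\varepsilon)^{O(1/\varepsilon)}$.*

This contains the main theorem of [2]. As usual, operations on real numbers take unit time.

**What is new.** The proof in [2] combines one-color patching from [1], two-color patching from [5], and two three-color schemes that require a case analysis of the possible connections. A second branch merges two colors and doubles their tour. Rounding the terminals and undoing the rounding use patching again, and well-separated instances are passed to the algorithms of [1] and [5].

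Here, one move replaces all the patching schemes (Lemma 2). Wrapping (Lemma 3) replaces the second branch. It copies one tour instead of two, which is why $5/3$ becomes $4/3$. The terminals are never rounded, and no earlier patching lemma or approximation algorithm is invoked.

**Credit.** The shifted dissection, the portals and the dynamic program are Arora's [1], adapted to non-crossing problems in [2, 4, 5]. We prove what we need of them. Special cases of our move appear among the schemes in [2], where the two-color schemes are credited to [5]. Wrapping is related to the "shells" that Efrat et al. [6] lay around trees.

## 2. Patching and wrapping

A *polygon* is a simple closed polygonal curve. Consider at most three disjoint polygons of distinct colors, and a segment $s$ of length $|s|$ that they cross transversally. The *word* of $s$ lists the colors of the crossings in order along $s$. A word is *linear* if it lists the edges traversed by a walk on a path graph whose edges have distinct colors.

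**Observation 1.** *The word of $s$ is linear if it uses at most two colors, or if one polygon separates the other two.*

*Proof.* Take the polygons that meet $s$. By the Jordan curve theorem, they are the edges of a tree whose vertices are the regions of their complement. Moving along $s$ gives a walk on this tree. Under either hypothesis the tree is a path. ∎

**Lemma 2 (patching).** *Suppose the word of $s$ is linear. Then the polygons can be reconnected, arbitrarily close to $s$, into disjoint polygons that cross $s$ at most 12 times in total. The length grows by at most $2|s|$ per crossing removed.*

*Proof.* Suppose there are more than 12 crossings. We first find a zigzag in the word and then remove it.

*Finding a zigzag.* Split the walk into maximal runs in one direction, of lengths $r_1,\dots,r_j\in\{1,2,3\}$. We claim that $r_i\le\min(r_{i-1},r_{i+1})$ for some $1<i<j$. Otherwise $r_{i-1}\ge r_i$ always implies $r_i>r_{i+1}$. The lengths then form a strictly increasing sequence followed by a strictly decreasing one, so their sum is at most $2(1+2+3)=12$, a contradiction.

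Run $i$, together with the $r_i$ steps before it and the $r_i$ steps after it, spells $u\bar u u$. Here $u$ has distinct letters and $\bar u$ is its reverse. Replacing $u\bar uu$ by $u$ leaves a linear word. It therefore suffices to carry out this replacement on the polygons and repeat.

*Removing it.* Let $s$ be horizontal. Take a thin rectangle $W$ around the crossings of $u\bar uu$. The polygons meet $W$ in three consecutive blocks of $|u|$ strands, each strand running from top to bottom.

A polygon whose color occurs in $u$ has one strand $t_ib_i$ in block $i$, for $i=1,2,3$, with $t_i$ on top. Its three arcs outside $W$ are disjoint, so they pair these six endpoints without interleaving along $\partial W$. There are five such pairings. Three of them contain $t_1b_1$ or $t_3b_3$, which is impossible because the polygon is connected. The other two are
$$Z=\{t_1t_2,\ t_3b_1,\ b_2b_3\},\qquad S=\{t_2t_3,\ t_1b_3,\ b_1b_2\}.$$

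All colors of $u$ have the same pairing. Indeed, an outside arc from the top of block 3 to the bottom of block 1 must meet any outside arc from the top of block 1 to the bottom of block 3. By symmetry, assume that all have pairing $Z$.

Replace the strands inside $W$ by the pairing $S$, for all colors at once. In the picture, each line stands for $|u|$ parallel strands.

```
  t1  t2  t3           t1  t2  t3
  |   |   |            |   +---+
  |   |   |            +---+
..|...|...|..   ->   ......|......  s
  |   |   |                +---+
  |   |   |            +---+   |
  b1  b2  b3           b1  b2  b3
```

The colors match along the nested U-turns because adjacent blocks are reverses of each other. They match along the diagonal because blocks 1 and 3 are equal. Each color again forms a single polygon, since $Z\cup S$ is the cycle $t_1t_2t_3b_1b_2b_3$.

The factor $u\bar uu$ has become $u$, so $2|u|$ crossings have disappeared. If $W$ is thin enough, the $3|u|$ new arcs have total length at most $4|u||s|$. ∎

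**Lemma 3 (wrapping).** *Suppose $s$ meets three polygons of total length $\ell$, none of which separates the other two. By adding an arbitrarily close parallel copy of the shortest polygon, and reconnecting arbitrarily close to $s$, we can obtain three disjoint polygons of which one separates the other two. Their total length is at most $\frac43\ell+3|s|$.*

*Proof.* Let $R$ be the shortest polygon. Along $s$, some crossing of $R$ is next to a crossing of another polygon. Call that polygon $G$ and the third one $B$. Both lie on the same side of $R$. Draw a close parallel copy $R'$ of $R$ on that side.

Now $R'$ and $G$ have consecutive crossings on $s$. Thicken the subsegment between them to a thin quadrilateral $K$ whose short sides lie on $R'$ and $G$. Replace the short sides by the long sides. This merges $R'$ and $G$ into one polygon $G'$, which replaces $G$. Modulo 2, we have $G'=R'+G+\partial K$.

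A generic path from $R$ to $B$ crosses $R'$ an odd number of times, and each of $G$ and $\partial K$ an even number of times. Hence $G'$ separates $R$ from $B$. The added length is at most $\ell/3+2|s|$ plus an arbitrarily small amount. ∎

## 3. Dissection and sketches

It suffices to achieve the ratio $4/3+O(\varepsilon)$ and then rescale $\varepsilon$. Let $L$ be the least power of two with $L\ge(n/\varepsilon)^6$, and let $m=\lceil\log_2(2L)/\varepsilon\rceil$. Since $m=O(\sqrt L/\varepsilon)$ and $n^3\le\varepsilon^3\sqrt L$,
$$n^3m=O(\varepsilon L).\tag{1}$$

**Normalization.** Rotate the plane so that the terminals have distinct $y$-coordinates.

A solution can be *squeezed* into any open axis-parallel half-plane that contains its terminals. For the half-plane $x<a$, choose $a'<a$ to the right of all terminals. Wherever $x>a'$, replace $x$ by $a'+\eta(x-a')$, for a small $\eta>0$. This map is injective, fixes the terminals and increases no length.

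If an axis-parallel line strictly separates some color classes from the others, solve the two sides separately and squeeze each solution into its own side. The two optima sum to at most $\mathrm{OPT}$, so this preserves the ratio. An instance with one terminal is solved by a constant curve.

In the remaining case, the projections of the convex hulls of the classes onto either axis have connected union. Each tour is at least twice as long as the projection of its class's hull. So the longer side of the bounding box of $T$ is positive and at most $\mathrm{OPT}/2$. Scale this side to $L/2$ and translate, so that
$$T\subset(0,L)^2,\qquad \mathrm{OPT}\ge L.\tag{2}$$

**Dissection.** Split the *root* $[0,2L]^2$ recursively into four equal *squares*, down to unit squares called *cells*. A square of side $2d$ is split by four *cuts*: the open segments of length $d$ from its center to the midpoints of its sides. Distinct cuts are disjoint.

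Divide each cut of length $d$ into $dm$ open pieces of length $1/m$. The pieces numbered $1,d,2d,\dots,md$ are its *portals*. Thus the first and last pieces are portals, and the gaps between portals are shorter than $d/m$.

Fix 12 points, called *slots*, in each portal. Each open side of a square lies in a single cut or in the boundary of the root. So a square has at most $48(m+1)$ slots on its boundary.

A *shift* is a vector $v\in[0,L]^2$ such that every point of $T+v$ lies in the interior of a cell. Once a shift is fixed, we work with the translated terminals.

**Sketches.** A *chord* of a cell is a pair of slots on its boundary. Its cost is the distance between them. A *dot* has cost zero and stands for a closed curve inside one cell. A *sketch* of a square $Q$ gives each cell of $Q$ a set of colored chords and colored dots, subject to four conditions.

1. No two chords of a cell share a slot or interleave along its boundary.
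2. Each slot in the interior of $Q$ is either unused, or used with the same color in both adjacent cells.
3. A cell containing a terminal has a chord or dot of that terminal's color.
4. Each color has at most one cycle. Here the chords link up into cycles and into paths ending on $\partial Q$, and a dot counts as a cycle.

The cost of a sketch is the total cost of its chords. The root has no slots on its boundary, so a sketch of the root consists of exactly one cycle per color.

## 4. A cheap sketch exists

**Lemma 4.** *For some shift, the root has a sketch of cost at most $(4/3+O(\varepsilon))\,\mathrm{OPT}$.*

*Proof.* We may start from a solution consisting of polygons in $(0,L)^2$, of total length $\ell\le\mathrm{OPT}+1$. Indeed, the curves of a near-optimal solution have disjoint neighborhoods. Inscribe in each curve a fine closed polygonal line through its terminals. Perturb it, keeping one visit to each terminal, so that its self-intersections are transversal double points away from the terminals. Uncross each double point in the way that keeps the curve connected. Finally, squeeze the solution into $(0,L)^2$.

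**Step 1: shift.** Translate the terminals and polygons by a uniformly random $v\in[0,L]^2$. Almost surely $v$ is a shift, and the polygons avoid $(\frac1m\mathbb Z)^2$ and cross the cuts transversally. Give each crossing a *weight* equal to the length of its cut, and let $\Psi$ be the total weight.

Cuts of length $d$ lie on the lines $x\in d\mathbb Z$ and $y\in d\mathbb Z$. Since $d$ divides $L$, an edge with horizontal extent $a$ and vertical extent $b$ crosses these lines $(a+b)/d$ times in expectation. So each value of $d$ contributes at most $2\ell$ to $\mathbb E\Psi$. There are $\log_2(2L)\le\varepsilon m$ values of $d$. Hence we can fix $v$ with
$$\Psi/m\le2\varepsilon\ell.$$

From now on, we delete parts of polygons only very close to the cuts. Every terminal therefore stays on its polygon.

**Step 2: move the crossings into portals.** Treat the gaps between consecutive portals one at a time. Push all crossings in the gap along the cut into the beginning of the next portal, preserving their order. Each strand makes a thin detour that runs along one side of the cut and back along the other. The detours are nested, so the curves remain disjoint polygons.

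The detour for a crossing of weight $d$ adds length at most $2d/m$. It may also cross some of the at most $2(d-1)$ perpendicular cuts that end on this cut. It crosses each of them at most once, in the first or last piece. That piece is a portal, so these new crossings never need to move.

Now all crossings lie in portals, there are at most $2\Psi$ of them, and the length is at most $\ell+2\Psi/m$.

**Step 3: wrap.** If the word of some portal is not linear, then by Observation 1 that portal satisfies the hypothesis of Lemma 3. Apply the lemma once. By Observation 1 again, the words of *all* portals are now linear.

The parallel copy crosses cuts only next to the crossings of the original polygon, hence in portals. So in either case there are at most $4\Psi$ crossings, and the length is at most $\frac43(\ell+2\Psi/m)+3$.

**Step 4: patch and straighten.** Apply Lemma 2 to each portal. Its thin rectangles meet no other portal or cut, so the other words do not change. Assign the at most 12 remaining crossings of each portal to distinct slots, preserving their order. Replace each arc through a cell by the chord between the slots assigned to its ends. Replace any polygon lying inside a single cell by a dot.

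The result is a sketch of the root. Condition 1 holds because the arcs were disjoint. Conditions 2–4 hold because each color formed one polygon through its terminals.

Each crossing removed by patching adds at most $2/m$ to the cost. Each remaining crossing adds at most $1/m$ to each of its two chords. The cost is therefore at most
$$\frac43\Big(\ell+\frac{2\Psi}m\Big)+3+\frac{8\Psi}m\ \le\ \Big(\frac43+22\varepsilon\Big)\ell+3 .$$
The lemma follows from $\ell\le\mathrm{OPT}+1$ and $1\le\varepsilon L\le\varepsilon\,\mathrm{OPT}$. ∎

## 5. The algorithm

**Lemma 5.** *For a given shift, a cheapest sketch of the root, if one exists, can be found in time $2^{O(m)}L^{O(1)}$.*

*Proof.* The *interface* of a sketch of $Q$ records which slots of $\partial Q$ are joined by paths, the colors of these paths, and which colors have a cycle.

By condition 1 the paths can be drawn disjointly in $Q$, so their endpoint pairs do not interleave. The colored pairing is thus determined by marking each slot as unused, or as an opening or closing bracket of some color. Hence $Q$ has at most $8\cdot7^{48(m+1)}=2^{O(m)}$ interfaces.

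For each of the $O(L^2)$ squares, from the cells upward, we store a cheapest sketch for each feasible interface. For a cell, the interface determines the sketch, and we check the conditions directly. A sketch of a larger square is a union of sketches of its four children. Whether four such sketches combine into a sketch, and the resulting interface, depend only on their four interfaces. Costs add, so it suffices to try all $2^{O(m)}$ quadruples. ∎

**Lemma 6.** *From a sketch of the root of cost $C$, a solution of length at most $C+O(n^3m)$ can be computed in time $L^{O(1)}$.*

*Proof.* Draw the chords as segments. Bend those that lie along a side of their cell slightly inward, outer ones more than inner ones. Also bend any remaining vertical chords slightly. Draw the dots as tiny triangles away from everything else. By condition 1, this gives disjoint polygons, one per color, of total length at most $C+1$. Each cell contains $O(m)$ segments.

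It remains to drag the polygons onto the terminals. Let $Q$ be a cell containing terminals. By condition 3, for each terminal $t\in Q$ we can choose a point $p_t$ in the interior of $Q$ on the polygon of $t$'s color. Choose these points with distinct $x$-coordinates.

In a first round, move each $p_t$ vertically to the height of $t$. In a second round, move it horizontally to $t$. In each round the trajectories are disjoint segments in the interior of $Q$, because the $p_t$ have distinct $x$-coordinates and the terminals have distinct $y$-coordinates.

To perform a round, enclose the trajectories in the interiors of disjoint thin rectangles inside $Q$. Split each rectangle into four triangles with a common apex at the moving point. Move the apex to its destination, keep the corners fixed, and extend affinely on each triangle. Together with the identity outside the rectangles, this is a homeomorphism of the plane. So the polygons remain disjoint polygons.

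Each round breaks each segment into $O(n)$ segments. After both rounds, every terminal in $Q$ lies on its polygon, and $Q$ contains $O(n^2m)$ segments, each of length at most $\sqrt2$. At most $n$ cells contain terminals, so the added length is $O(n^3m)$. ∎

**Proof of the Theorem.** Normalize the instance as in Section 3. The set of sketches depends on the shift only through which cell contains which terminal. In each coordinate of $v$, this assignment changes at no more than $n(L+1)$ values. So we can list $O(n^2L^2)$ shifts that represent all assignments.

Apply Lemma 5 to each of these shifts, apply Lemma 6 to the cheapest sketch found, and translate back. By Lemma 4, (1) and (2), the resulting solution has length at most
$$\Big(\frac43+O(\varepsilon)\Big)\mathrm{OPT}+O(n^3m)=\Big(\frac43+O(\varepsilon)\Big)\mathrm{OPT}.$$
The running time is $2^{O(m)}L^{O(1)}=L^{O(1/\varepsilon)}=(n/\varepsilon)^{O(1/\varepsilon)}$. ∎

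**Remark.** For $k\le2$ every word is linear, so Step 3 is never needed. The same proof then gives the ratio $1+\varepsilon$, though with a slower running time than [5].

## References

[1] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45(5):753–782, 1998.

[2] J. Baligács, Y. Disser, A. E. Feldmann, A. Zych-Pawlewicz. A (5/3+ε)-approximation for tricolored non-crossing Euclidean TSP. *ESA 2024*, LIPIcs 308, 15:1–15:15. arXiv:2402.13938.

[3] D. Bauer, J.-H. Haunert. Polynomial-time (k+ε)-approximation for k-coloured non-crossing Euclidean TSP. arXiv:2607.24628, 2026.

[4] S. Bereg, K. Fleszar, P. Kindermann, S. Pupyrev, J. Spoerhase, A. Wolff. Colored non-crossing Euclidean Steiner forest. *ISAAC 2015*, 429–441. arXiv:1509.05681.

[5] F. Dross, K. Fleszar, K. Węgrzycki, A. Zych-Pawlewicz. Gap-ETH-tight approximation schemes for red-green-blue separation and bicolored noncrossing Euclidean travelling salesman tours. *SODA 2023*. arXiv:2209.08904.

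[6] A. Efrat, Y. Hu, S. G. Kobourov, S. Pupyrev. MapSets: visualizing embedded and clustered graphs. *Graph Drawing 2014*, 452–463.
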